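\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cw}{\curlywedge}

\begin{document}
\title[Uncomputable Bogomolov multipliers]
{Nilpotent groups and the uncomputability of their Bogomolov multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
We prove that no algorithm computes the Bogomolov multiplier of a polycyclic group.
Its triviality is undecidable already for groups $\Z^N\rtimes\Z^{16}$ of nilpotency class $2$.
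The proof is a reduction from Hilbert's tenth problem over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
Let a finite group $G$ act faithfully on a complex vector space $V$. Noether's problem asks whether
$V/G$ is a rational variety. Saltman \cite{Sal84} gave the first counterexamples by means of the
unramified Brauer group of $V/G$. Bogomolov \cite{Bog88} identified this invariant with the group of
classes in $\HH^2(G,\Q/\Z)$ that vanish on all abelian subgroups. Its dual makes sense for every group $G$.
Regard the Schur multiplier $\M(G)\cong\HH_2(G,\Z)$ as a subgroup of the nonabelian exterior square
$G\wedge G$, and put
\begin{equation}
\label{eq:b0}
\M_0(G)=\langle g\wedge h\mid g,h\in G,\ [g,h]=1\rangle ,\qquad \B_0(G)=\M(G)/\M_0(G).
\end{equation}
We call $\B_0(G)$ the {\it Bogomolov multiplier} of $G$. This description is due to Moravec
\cite{Mor12a}, who proved that for finite $G$ it gives the dual of the unramified Brauer group.
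In topological terms, $\B_0(G)=0$ means that $\HH_2(G,\Z)$ is generated by classes of tori.

If $G$ is polycyclic, then $G\wedge G$, $\M(G)$ and the individual elements $g\wedge h$ can be
computed by an algorithm of Eick and Nickel \cite{Eic08}. When $G$ is also finite, one obtains $\B_0(G)$
by listing the commuting pairs \cite{Mor12a}. When $G$ is infinite, finitely many commuting
pairs still generate $\M_0(G)$, but it is not clear when to stop listing them. The problem
of computing $\B_0(G)$ for infinite polycyclic groups was taken up in \cite{Mor26}, with the following outcome.

\begin{theorem}[Moravec, \cite{Mor26}]
\label{t:moravec}
There is an algorithm that computes the Bogomolov multiplier of a virtually abelian polycyclic group.
\end{theorem}

It is also shown in \cite{Mor26} that $\B_0(A\rtimes Q)=0$ for $A$ abelian and $Q$ bicyclic, and that an algorithm for
nilpotent groups of class $2$ would detect rational points on linear sections of Grassmannians, for example on
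quintic curves of genus one. The existence of a general algorithm is left undecided there.
We settle this problem.

\begin{theorem}
\label{t:main}
There is no algorithm that decides, given a polycyclic presentation of a group $G$, whether $\B_0(G)=0$.
This remains true if $G$ is known to be nilpotent of class $2$ and of the form $\Z^N\rtimes\Z^{16}$, and $\B_0(G)$ is known
to be trivial or infinite cyclic.
\end{theorem}

Theorem \ref{t:moravec} turns out to be best possible in the following sense: the Bogomolov multipliers of the polycyclic groups in a
variety can be computed if and only if all these groups are virtually abelian (Corollary \ref{c:variety}).

Our second result determines how $\B_0$ can vary in a family. For a set $E\subseteq\Z^r\times\Z$ and $n\in\Z$
write $E_n=\{e\in\Z^r\mid (e,n)\in E\}$.

\begin{theorem}
\label{t:family}
For a sequence $(A_n)_{n\in\Z}$ of abelian groups the following are equivalent.
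\begin{enumerate}
\item[(a)] There is a computable sequence of polycyclic presentations, on a bounded number of generators,
of groups $G_n$ with $\B_0(G_n)\cong A_n$.
\item[(b)] There are $r$ and a recursively enumerable set $E\subseteq\Z^r\times\Z$ such that
$A_n\cong\Z^r/\langle E_n\rangle$ for all $n$.
\item[(c)] There are a finitely generated nilpotent group $\Gamma$ of class $2$ and elements $a,b\in[\Gamma,\Gamma]$
such that, for all $n$, the group $\Gamma/\langle ab^n\rangle$ is torsion-free and has Bogomolov multiplier $A_n$.
\end{enumerate}
\end{theorem}

We also prove that triviality of $\B_0$ is undecidable for the normal subgroups of prime index in one fixed nilpotent group
(Proposition \ref{p:fixed}), and that it is not determined by the profinite completion
(Proposition \ref{p:profinite}).

The proofs depend on Proposition \ref{p:realize}, which turns a system of polynomial equations into a group of class $2$.
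The point of the construction is that all auxiliary generators of $\M(G)$ visibly lie in $\M_0(G)$, so that
$\B_0(G)$ can be determined exactly in terms of the solutions of the system. This part is elementary and
unconditional. To deduce undecidability we use the recent negative solution of Hilbert's tenth problem over $\Q$
\cite{Ope26} and its refinements \cite{BB26a,Sun26}. These results are at present preprints, and what we need from them is
stated in Theorem \ref{t:h10}.

\subsection*{Notations}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Polycyclic presentations are assumed to be consistent. To compute
$\B_0(G)$ means to find its abelian invariants. All polynomials have integer coefficients. The additive group of integer
$m\times l$ matrices is denoted by $\Z^{m\times l}$, and ranks of matrices are taken over $\Q$.


\section{Exterior squares and Diophantine sets}
\label{s:prelim}

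\noindent
The {\it nonabelian exterior square} $G\wedge G$ of a group $G$ has generators $g\wedge h$, where $g,h\in G$, and defining relations
\begin{equation}
\label{eq:wedge}
g_1g\wedge h=(g_1^g\wedge h^g)(g\wedge h),\quad
g\wedge h_1h=(g\wedge h)(g^h\wedge h_1^h),\quad
g\wedge g=1.
\end{equation}
The rule $g\wedge h\mapsto[g,h]$ defines a homomorphism $\kappa:G\wedge G\to[G,G]$. Its kernel $\M(G)$ is central
and isomorphic to $\HH_2(G,\Z)$, see \cite{Bro87,Mil52}. As in \cite{Mor12a}, we put $G\cw G=(G\wedge G)/\M_0(G)$ and write $g\cw h$
for the image of $g\wedge h$. Thus $\B_0(G)$ is the kernel of the map $G\cw G\to[G,G]$ induced by $\kappa$.

All our examples have the following form. Let $X=\Z^{m\times 1}$ and $Y=\Z^{1\times l}$, let $\Lambda$ be a
direct summand of $\Z^{m\times l}$, and put $W=\Z^{m\times l}/\Lambda$. Let $G(\Lambda)$ be the set $X\times Y\times W$ with
multiplication
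$$(x,y,w)(x',y',w')=(x+x',\,y+y',\,w+w'+xy').$$
Here $xy'$ is the matrix product, taken modulo $\Lambda$. We identify $X$, $Y$ and $W$ with the corresponding abelian subgroups of $G(\Lambda)$.
The subgroup $W$ is central, and
\begin{equation}
\label{eq:comm}
[(x,y,w),(x',y',w')]=(0,0,xy'-x'y).
\end{equation}
Hence $G(\Lambda)$ is nilpotent of class $\le 2$ with derived subgroup $W$. The subgroup $Y\times W$ is normal and free abelian, and $X$
is a complement to it. So $G(\Lambda)$ has the form $\Z^N\rtimes\Z^m$. A polycyclic presentation of $G(\Lambda)$
can be computed from a basis of $\Lambda$ by finding a basis of $W$.

For a subgroup $L$ of $\Z^{m\times l}$, let $\D(L)$ be the subgroup generated by the matrices of rank $\le 2$ in $L$.
The next lemma is a variant of the formulas for groups of class $2$ in \cite[Lemma 5.1]{Bog88} and \cite[Section 3]{Mor26}.
We give a direct proof. It merges two wedges into one, as is done for extraspecial groups in \cite{Mor12b}.

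\begin{lemma}
\label{l:b0}
Let $Y_0\le Y$, and let $T$ be the group of all matrices in $\Z^{m\times l}$ whose rows lie in $Y_0$. Then the subgroup
$H=X\times Y_0\times W$ of $G(\Lambda)$ satisfies
$$\B_0(H)\cong(\Lambda\cap T)/\D(\Lambda\cap T).$$
In particular, $\B_0(G(\Lambda))\cong\Lambda/\D(\Lambda)$.
\end{lemma}

\begin{proof}
Put $D=\D(\Lambda\cap T)$. For $g=(x,y,w)$ and $g'=(x',y',w')$ in $H$, let $\beta(g,g')=xy'-x'y\in T$. The map $\beta$ is
alternating, is a homomorphism in each argument, and does not change when an argument is conjugated. It therefore respects \eqref{eq:wedge}
and defines a homomorphism $H\wedge H\to T$. If $g$ and $g'$ commute, then $\beta(g,g')$ lies in $\Lambda$ by \eqref{eq:comm}, and it has rank $\le 2$.
So we get a homomorphism $\bar\beta:H\cw H\to T/D$. We construct its inverse.

A symbol $g\cw h$ with a central entry is trivial. By \eqref{eq:wedge}, $g\cw h$ then depends only on the cosets of $g$ and $h$
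modulo the centre of $H$. Conjugation preserves these cosets, so the relations become
$$g_1g\cw h=(g_1\cw h)(g\cw h),\qquad g\cw h_1h=(g\cw h)(g\cw h_1),\qquad g\cw g=1.$$
Expanding $g_1g\cw h_1h$ in both orders shows that $g_1\cw h_1$ commutes with $g\cw h$. Thus $H\cw H$ is abelian, and $\cw$
is bimultiplicative and alternating. Since $T\cong X\otimes Y_0$, there is a homomorphism $\gamma:T\to H\cw H$ that sends the matrix $xy$ to
$x\cw y$ for $x\in X$ and $y\in Y_0$. As $X$ and $Y_0$ are abelian,
\begin{equation}
\label{eq:merge}
g\cw g'=(x\cw y')(y\cw x')=\gamma(\beta(g,g')).
\end{equation}

Let $A\in\Lambda\cap T$ have rank $\le 2$. The subgroup of $Y_0$ spanned by the rows of $A$ is generated by two elements $y$ and $y'$.
Hence $A=xy'-x'y$ for some $x,x'\in X$. The elements $(x,y,0)$ and $(x',y',0)$ commute by \eqref{eq:comm}, so $\gamma(A)=1$ by \eqref{eq:merge}.
Therefore $\gamma$ factors through $T/D$. By \eqref{eq:merge} and the equality $\beta(x,y)=xy$, the induced map is inverse to $\bar\beta$.

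Under $\bar\beta$, the commutator map becomes the natural map $T/D\to W$, whose kernel is $(\Lambda\cap T)/D$.
\end{proof}

We next state the arithmetical results that we use.

\begin{theorem}[\cite{BB26a,Ope26,Sun26}]
\label{t:h10}
\leavevmode
\begin{enumerate}
\item[(a)] No algorithm decides whether a polynomial has a rational zero. This holds even for polynomials in $27$ unknowns.
\item[(b)] For every recursively enumerable set $E\subseteq\Z^r$ there are $k$ and a polynomial $g$ in $r+k$ unknowns such that
$$E=\{e\in\Q^r\mid g(e,\eta)=0\hbox{ for some }\eta\in\Q^k\}.$$
\end{enumerate}
\end{theorem}

The first assertion of (a) is proved in \cite{Ope26}, and the bound $27$ is due to Sun \cite{Sun26}. Part (b) combines the
Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93} with the theorem of Bhargava and Burungale that $\Z$ is Diophantine in $\Q$
\cite[Theorem A]{BB26a}; see also \cite{BB26b}.

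We need to make the auxiliary unknowns integral without enlarging the set that is defined over $\Q$. The usual device is to write a common denominator as
$1$ plus a sum of four squares. A classical counterexample to the Hasse principle does the same with only one new unknown.

\begin{lemma}
\label{l:denom}
From a polynomial $g$ in $r+k$ unknowns one can compute a polynomial $f$ in $r+k+1$ unknowns such that, for every $e\in\Q^r$, the following are equivalent:
\begin{enumerate}
\item[(a)] $g(e,\cdot)$ has a zero in $\Q^k$;
\item[(b)] $f(e,\cdot)$ has a zero in $\Z^{k+1}$;
\item[(c)] $f(e,\cdot)$ has a zero in $\Q^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(t)=(t^2-13)(t^2-17)(t^2-221)$. This polynomial has no rational root. It has a root in $\Z_p$ for every prime $p$. Indeed,
$17$ is a square in $\Z_2$ and in $\Z_{13}$, and $13$ is a square in $\Z_{17}$. For any other $p$, one of $13$, $17$ and $221=13\cdot 17$ is a quadratic residue.
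By the Chinese remainder theorem, every positive integer divides $q(t)$ for some $t\in\Z$.

Put $f(e,\zeta,t)=q(t)^\delta g(e,\zeta/q(t))$, where $\delta$ is the degree of $g$. If $g(e,\eta)=0$, choose $t\in\Z$ such that
$\zeta=q(t)\eta$ is integral. Then $f(e,\zeta,t)=0$, so (a) implies (b). Clearly (b) implies (c). Finally, (c) implies (a) because $q$ has no rational root.
\end{proof}


\section{Groups attached to polynomial equations}
\label{s:groups}

\noindent
Let $\mathcal{F}$ be a finite set of polynomials in the unknowns $\xi_1,\ldots,\xi_{2d}$, where $d\ge 1$, and let $0\le r\le 2d$.
An unused unknown can always be added to make their number even. Put $m=d+2$. We build a matrix with $m$ rows whose entries are linear forms
in a set of new variables. Its integral values will form a lattice $\Lambda$, and Lemma \ref{l:b0} will reduce the computation of $\B_0(G(\Lambda))$
to finding the values of rank $\le 2$.

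A point $\xi\in\Q^{2d}$ is encoded by the plane
$$\Pi_\xi=\{(a,\,b,\,\xi_1a+\xi_2b,\,\ldots,\,\xi_{2d-1}a+\xi_{2d}b)^{\top}\mid a,b\in\Q\}\le\Q^m.$$
Every plane in $\Q^m$ that projects isomorphically onto the first two coordinates is of this form.

For $1\le i\le 2d$ put $\rho(i)=2+\lceil i/2\rceil$. Given linear forms $a$ and $c$, let $C_i(a,c)$ be the following column of length $m$.
Its first two entries are $(a,0)$ if $i$ is odd, and $(0,a)$ if $i$ is even. Its entry in row $\rho(i)$ is $c$. Each remaining entry is
a new variable that is used nowhere else, which we call a {\it filler}. The purpose of these columns is the following observation.
\begin{enumerate}
\item[$(*)$] If a value of $C_i(a,c)$ lies in $\Pi_\xi$, then $c=\xi_ia$. Conversely, if $\xi\in\Z^{2d}$, $a\in\Z$ and $c=\xi_ia$,
then the fillers can be given integer values for which the column lies in $\Pi_\xi$.
\end{enumerate}

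Introduce variables $s$, $z_1,\ldots,z_{2d}$, $u_1,\ldots,u_r$ and $v_1,\ldots,v_r$. Write each $f\in\mathcal{F}$ as $f=\sum_\mu c_{f,\mu}\mu$, where the
$\mu$ are distinct monomials. For each monomial $\mu=\xi_{i_1}\cdots\xi_{i_\delta}$ of $f$ introduce variables $w_{f,\mu,1},\ldots,w_{f,\mu,\delta}$,
and put $w_{f,\mu,0}=s$. No new variable is introduced for the constant monomial. Our matrix has the following columns:
\begin{enumerate}
\item[(C1)] $C_i(s,z_i)$ for $1\le i\le 2d$;
\item[(C2)] $C_1(z_i,u_i)$ and $C_2(z_i,v_i)$ for $1\le i\le r$;
\item[(C3)] $C_{i_j}(w_{f,\mu,j-1},w_{f,\mu,j})$ for each $f\in\mathcal{F}$, each monomial $\mu=\xi_{i_1}\cdots\xi_{i_\delta}$ of $f$, and $1\le j\le\delta$;
\item[(C4)] $C_1\bigl(0,\sum_\mu c_{f,\mu}w_{f,\mu,\deg\mu}\bigr)$ for each $f\in\mathcal{F}$.
\end{enumerate}

Let $l$ be the number of columns. Let $\Lambda=\Lambda(\mathcal{F},r)\le\Z^{m\times l}$ be the group of matrices obtained by giving integer values to all variables,
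fillers included. Every variable occurs by itself as an entry. Hence $\Lambda$ is a direct summand of $\Z^{m\times l}$, and the
coefficient matrices of the variables form a basis of $\Lambda$. Some entries are identically zero, so $G(\Lambda)$ has class exactly $2$. Define an epimorphism
$$\pi:\Lambda\to\Z^{1+r},\qquad A\mapsto(s,z_1,\ldots,z_r).$$

\begin{lemma}
\label{l:rank}
With the above notation, the following hold.
\begin{enumerate}
\item[(a)] The coefficient matrix of every variable other than $s,z_1,\ldots,z_r$ has rank $\le 2$.
\item[(b)] If $A\in\Lambda$ has rank $\le 2$, then either $\pi(A)=0$, or $\pi(A)=s(1,\xi_1,\ldots,\xi_r)$ for some $s\in\Z$ and some common zero $\xi\in\Q^{2d}$ of $\mathcal{F}$.
\item[(c)] If $\xi\in\Z^{2d}$ is a common zero of $\mathcal{F}$, then there is $A_\xi\in\Lambda$ with all columns in $\Pi_\xi$ and
$\pi(A_\xi)=(1,\xi_1,\ldots,\xi_r)$.
\end{enumerate}
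\end{lemma}

\begin{proof}
(a) Each filler, each $u_i$ and $v_i$, and each $z_i$ with $i>r$ occurs in only one column. Each $w_{f,\mu,j}$ with $j\ge 1$ occurs in at most two.

(b) Suppose first that $s=0$, and let $i\le r$. The columns $C_1(z_i,u_i)$, $C_2(z_i,v_i)$, $C_i(s,z_i)$ and the rows $1$, $2$, $\rho(i)$
of $A$ form the submatrix
$$\begin{pmatrix} z_i&0&0\\ 0&z_i&0\\ {*}&{*}&z_i\end{pmatrix}.$$
Its determinant vanishes, so $z_i=0$. Thus $\pi(A)=0$.

Now suppose that $s\neq 0$. The columns $C_1(s,z_1)$ and $C_2(s,z_2)$ begin with $(s,0)$ and $(0,s)$. They therefore span $\Pi_\xi$ for some $\xi\in\Q^{2d}$.
Since $A$ has rank $\le 2$, all its columns lie in $\Pi_\xi$, and we may apply $(*)$ to each of them. The columns (C1) give $z_i=s\xi_i$. The columns (C3) give
$w_{f,\mu,\deg\mu}=s\mu(\xi)$. The columns (C4) then give $sf(\xi)=0$ for all $f\in\mathcal{F}$.

(c) Put $s=1$, $z_i=\xi_i$, $u_i=\xi_1\xi_i$, $v_i=\xi_2\xi_i$ and $w_{f,\mu,j}=\xi_{i_1}\cdots\xi_{i_j}$. Then $c=\xi_ia$ holds in
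every column $C_i(a,c)$ of the list; for (C4) this is the equation $f(\xi)=0$. Choose the fillers by $(*)$.
\end{proof}

We say that $\mathcal{F}$ {\it defines} a set $E\subseteq\Z^r$ if the common zeros of $\mathcal{F}$ in $\Q^{2d}$ and the common zeros
in $\Z^{2d}$ both have image $E$ under projection onto the first $r$ coordinates.

\begin{proposition}
\label{p:realize}
Suppose that $\mathcal{F}$ defines $E\subseteq\Z^r$, and let $\Lambda=\Lambda(\mathcal{F},r)$. Then
$$\B_0(G(\Lambda))\cong\Z^{1+r}/\langle(1,e)\mid e\in E\rangle .$$
If $0\in E$, then $\B_0(G(\Lambda))\cong\Z^r/\langle E\rangle$.
\end{proposition}

\begin{proof}
The matrices in Lemma \ref{l:rank} (a) generate $\ker\pi$, so $\ker\pi\le\D(\Lambda)$. Lemma \ref{l:b0} now gives
$\B_0(G(\Lambda))\cong\Z^{1+r}/\pi(\D(\Lambda))$. By Lemma \ref{l:rank} (b), the group $\pi(\D(\Lambda))$ is contained in
$\langle(1,e)\mid e\in E\rangle$. The opposite inclusion follows from Lemma \ref{l:rank} (c), as each $A_\xi$ has rank $\le 2$.
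If $0\in E$, then this subgroup is $\Z\oplus\langle E\rangle$.
\end{proof}

\begin{corollary}
\label{c:reduction}
From a polynomial $g$ in at most $2m-5$ unknowns, where $m\ge 3$, one can compute a polycyclic presentation of a group $G=\Z^N\rtimes\Z^m$
of class $2$ such that $\B_0(G)=0$ if $g$ has a rational zero, and $\B_0(G)\cong\Z$ otherwise.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:denom} with $r=0$, and regard the resulting $f$ as a polynomial in $2d$ unknowns, where $d=m-2$. Then $\{f\}$ defines the one-point set $\Z^0$
if $g$ has a rational zero, and the empty set otherwise. Now use Proposition \ref{p:realize}.
\end{proof}

Theorem \ref{t:main} follows from the case $m=16$ and Theorem \ref{t:h10} (a). We next show that the same obstacle is present in every variety
that is not covered by Theorem \ref{t:moravec}.

\begin{corollary}
\label{c:variety}
Let $\mathfrak{V}$ be a variety of groups. There is an algorithm that computes $\B_0(G)$ for all polycyclic $G\in\mathfrak{V}$ if and only if
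every polycyclic group in $\mathfrak{V}$ is virtually abelian.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{t:moravec}. For the other, let $G\in\mathfrak{V}$ be polycyclic and not virtually abelian. By Theorem \ref{t:main}, it is enough to show
that $\mathfrak{V}$ contains all nilpotent groups of class $2$. Passing to a subgroup of finite index, we may assume that $G$ is torsion-free.
Its Fitting subgroup $F$ is nilpotent and contains $C_G(F)$; see \cite[Chapter 1]{Seg83} for these facts.

We first find an abelian subgroup $A$ and an element $g$ that normalizes $A$ and acts on it with infinite order. If $F$ is abelian, take $A=F$.
Then $G/F$ is an infinite polycyclic group acting faithfully on $A$, so $g$ exists. Otherwise choose $a\in Z_2(F)\setminus Z(F)$ and $g\in F$ with $[a,g]\neq 1$,
and take $A=\langle a,[a,g]\rangle$. In both cases $A$ is free abelian of finite rank, and we write it additively.

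Let $k\ge 1$. Some positive power $h$ of $g$ acts trivially on $A/kA$. Thus $h$ acts on $A$ as $1+\theta$, where $\theta\neq 0$ and $\theta A\le kA$.
The group $K=\langle A,h\rangle/\theta^2A$ lies in $\mathfrak{V}$ and has class $\le 2$. Since $\theta A$ is a nonzero free abelian group, there is $b\in A$ such that
$\theta b$ has order $k$ modulo $k\theta A$. We have $[b,h]=\theta b$ and $\theta^2A\le k\theta A$. Hence $[b,h]^c=1$ in $K$ implies that $k$ divides $c$.

Now let $w(x_1,x_2,\ldots)$ be a law of $\mathfrak{V}$. As $\Z\in\mathfrak{V}$, the word $w$ is congruent to a product $\prod_{i<j}[x_i,x_j]^{c_{ij}}$ modulo the third term
of the lower central series of the free group. Evaluate $w$ in $K$ at $x_i=b$ and $x_j=h$, with all other letters trivial. This shows that $k$ divides $c_{ij}$.
Since $k$ is arbitrary, all $c_{ij}$ vanish, and $w$ holds in every group of class $2$.
\end{proof}

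\begin{proof}[Proof of Theorem \ref{t:family}]
Assume (a). The presentations have a bounded number of relations, say at most $r$. By Hopf's formula, each $\M(G_n)$ is generated by $r$ elements.
Using \cite{Eic08}, compute an epimorphism $\Z^r\to\M(G_n)$, and let $E_n$ be the preimage of $\M_0(G_n)$. We can list the commuting pairs $(g,h)$ of $G_n$
and compute the elements $g\wedge h$. So $E_n$ can be enumerated uniformly in $n$, and (b) holds.

Assume (b). Adding the points $(0,n)$ to $E$ does not change the groups $\langle E_n\rangle$, so we may suppose that $0\in E_n$ for all $n$. By Theorem \ref{t:h10} (b) and
Lemma \ref{l:denom}, there is a polynomial $f$ such that $\{f\}$ defines $E\subseteq\Z^{r+1}$. Let $\mathcal{F}_n$ be the system consisting of $f$ and $\xi_{r+1}-n$. It defines $E_n$.
With $\Lambda_n=\Lambda(\mathcal{F}_n,r)$, Proposition \ref{p:realize} gives $\B_0(G(\Lambda_n))\cong A_n$.

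The integer $n$ enters the construction only in one entry of the column (C4) of $\xi_{r+1}-n$, through the term $-ns$. Hence the coefficient matrix of $s$
is $P+nQ$ for fixed matrices $P$ and $Q$, and the other coefficient matrices span a direct summand $\Lambda'$ that does not depend on $n$. Put $\Gamma=G(\Lambda')$,
$a=(0,0,P)$ and $b=(0,0,Q)$. Then $a,b\in[\Gamma,\Gamma]$ and $\Gamma/\langle ab^n\rangle\cong G(\Lambda_n)$, which is torsion-free. This proves (c).

Finally, assume (c). From a polycyclic presentation of $\Gamma$ one can compute polycyclic presentations of the quotients $\Gamma/\langle ab^n\rangle$ without increasing the number of generators. This gives (a).
\end{proof}

The last two results show that $\B_0$ is also badly behaved among closely related groups. We begin with the subgroups of a single group.

\begin{proposition}
\label{p:fixed}
Let $S$ be a recursively enumerable set of odd primes. There are a finitely generated torsion-free nilpotent group $G$ of class $2$ and an epimorphism $\chi:G\to\Z$
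such that, for every odd prime $p$, the subgroup $H_p=\chi^{-1}(p\Z)$ satisfies
$$\B_0(H_p)\cong\begin{cases}0&\hbox{if }p\in S,\\ \Z/p\Z&\hbox{if }p\notin S.\end{cases}$$
In particular, if $S$ is not recursive, then no algorithm decides whether $\B_0(H_p)=0$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:h10} (b) and Lemma \ref{l:denom}, some $\mathcal{F}$ defines $E=S\cup\{1,2\}\subseteq\Z$. Let $\Lambda=\Lambda(\mathcal{F},1)$ and $G=G(\Lambda)$.
Order the columns so that $C_1(z_1,u_1)$ comes first, and let $\chi(x,y,w)$ be the first entry of $y$. By Lemma \ref{l:b0}, $\B_0(H_p)\cong L/\D(L)$, where $L$ consists
of the matrices in $\Lambda$ whose first column is divisible by $p$.

The condition defining $L$ says that $p$ divides $z_1$, $u_1$ and the fillers of the first column. So $\pi(L)=\Z\oplus p\Z$, and $L\cap\ker\pi$
is generated by multiples of the matrices in Lemma \ref{l:rank} (a). It follows that
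$$\B_0(H_p)\cong(\Z\oplus p\Z)/\pi(\D(L)).$$
By Lemma \ref{l:rank} (b), every matrix of rank $\le 2$ in $L$ is mapped by $\pi$ to a pair $(s,se)$, where $s\in\Z$, $e\in E$ and $p$ divides $se$. Conversely, given such a pair, choose
an integral common zero $\xi$ of $\mathcal{F}$ with $\xi_1=e$. The first column of $A_\xi$ lies in $\Pi_\xi$ and begins with $(e,0)$, so it is divisible by $e$.
Thus $sA_\xi$ is a matrix of rank $\le 2$ in $L$, and its image is $(s,se)$. So these pairs generate $\pi(\D(L))$.

The pairs with $p\mid s$ include $(p,p)$ and $(p,2p)$, and hence they generate $p\Z\oplus p\Z$. If $p\notin S$, then no element of $E$ is divisible by $p$, and there are no other pairs.
If $p\in S$, then $(1,p)$ also occurs, and $\pi(\D(L))=\Z\oplus p\Z$.
\end{proof}

Our final example is explicit and does not use Theorem \ref{t:h10}.

\begin{proposition}
\label{p:profinite}
There are finitely generated torsion-free nilpotent groups $G_1$ and $G_2$ of class $2$, with isomorphic profinite completions, such that
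$\B_0(G_1)=0$ and $\B_0(G_2)\cong\Z^4$.
\end{proposition}

\begin{proof}
Let $R$ be a commutative unital ring with $\Z$-basis $b_1,\ldots,b_6$, and put $R^*=\Hom(R,\Z)$. To $\lambda\in R^*$ attach the bilinear form $(a,b)\mapsto\lambda(ab)$, with
matrix $(\lambda(b_ib_j))$. Setting $b=1$ recovers $\lambda$, so these matrices form a direct summand $\Lambda_R\cong R^*$ of $\Z^{6\times 6}$.
In the group $G(\Lambda_R)$ we may identify $X$ and $Y$ with $R^*$, and $W$ with the cokernel of the map $R^*\to R^*\otimes R^*$ dual to multiplication.

For $k\ge 1$, the subgroup $kX\times kY\times kW$ is normal of finite index, and it is generated by $k$-th powers. These subgroups are therefore cofinal among the subgroups of finite index.
So the profinite completion of $G(\Lambda_R)$ is obtained by performing the same construction over $\widehat{\Z}$, and it depends only on the ring $R\otimes\widehat{\Z}$.

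Let $K=\Q(\sqrt{13},\sqrt{17})$. Writing $\mathcal{O}$ for rings of integers, put
$$R_1=\mathcal{O}_{\Q(\sqrt{13})}\times\mathcal{O}_{\Q(\sqrt{17})}\times\mathcal{O}_{\Q(\sqrt{221})},\qquad R_2=\Z\times\Z\times\mathcal{O}_K,$$
and $G_i=G(\Lambda_{R_i})$. Let $p$ be a prime. By the proof of Lemma \ref{l:denom}, one of $13$, $17$ and $221$ is a square in $\Q_p$. The other two then have the same square class, say that of $c$.
Hence both $R_1\otimes\Q_p$ and $R_2\otimes\Q_p$ are isomorphic to $\Q_p^2\times(\Q_p[t]/(t^2-c))^2$. As $R_i\otimes\Z_p$ is the unique maximal order of $R_i\otimes\Q_p$, we get
$R_1\otimes\widehat{\Z}\cong R_2\otimes\widehat{\Z}$. So $G_1$ and $G_2$ have isomorphic profinite completions.

The group $R_1^*$ is generated by functionals supported on a single factor, and their forms have rank $\le 2$. Thus $\B_0(G_1)=0$ by Lemma \ref{l:b0}.
If $\lambda\in R_2^*$ is nonzero on $\mathcal{O}_K$, then its form is nondegenerate on the field $K$, and so has rank $\ge 4$. If $\lambda$ vanishes on $\mathcal{O}_K$, then its form has rank $\le 2$.
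Therefore $\B_0(G_2)\cong\Hom(\mathcal{O}_K,\Z)\cong\Z^4$.
\end{proof}


\end{document}
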